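\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\veps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Weak type $(1,1)$ regularity for rough wave equations]{Weak type $(1,1)$ regularity for wave equations with rough coefficients}
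\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rough wave equations, weak type $(1,1)$, Gaussian beams, Radon transform}
\subjclass[2020]{Primary 35R05. Secondary 35L05, 42B20, 35S30}

\begin{document}

\begin{abstract}
We prove that the solution operators of a wave equation with $C^{r}$ coefficients, $r>2$, are of weak type $(1,1)$ after the sharp loss of $\frac{n-1}{2}$ derivatives. This holds in every dimension and for all times, and it extends a theorem of Tao for smooth coefficients. Given a $C^{1,1}$ bound, the constant grows at most doubly logarithmically in the $C^{r}$ norm. For coefficients that are only $C^{1,1}$, the same operators map $L\log\log L$ to $L^{1,\infty}$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the size, at a fixed time, of a rough wave whose initial data lie in a Sobolev space over $L^{1}(\Rn)$.

\subsection{Setting}

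Let $n\geq2$, write $D_{j}=-i\partial_{x_{j}}$, and let
\begin{equation}\label{eq:L}
L:=\sum_{i,j=1}^{n}D_{i}a_{ij}D_{j}+\sum_{j=1}^{n}a_{j}D_{j}+a_{0}.
\end{equation}
Our standing assumptions are that the $a_{ij}$ are real and uniformly elliptic, and that all the coefficients belong to $C^{1,1}(\Rn)$. H\"older norms always include the supremum norm. The solution of
\begin{equation}\label{eq:wave}
\partial_{t}^{2}u+Lu=F,\qquad u(0)=u_{0},\qquad\partial_{t}u(0)=u_{1},
\end{equation}
has the form $u(t)=U_{0}(t)u_{0}+U_{1}(t)u_{1}+\int_{0}^{t}U_{1}(t-s)F(s)\ud s$. The operators
\[
V_{j}(t):=U_{j}(t)\lb D\rb^{j-\frac{n-1}{2}},\qquad j\in\{0,1\},
\]
are bounded on $L^{2}(\Rn)$, and we ask how they act on $L^{1}(\Rn)$.

\subsection{Previous work}

For smooth coefficients, $V_{j}(t)$ is a Fourier integral operator of order $-\frac{n-1}{2}$, and there are two endpoint theorems. The first, due to Seeger, Sogge and Stein \cite{SSS}, is that such an operator maps the Hardy space $H^{1}$ to $L^{1}$. It implies the sharp $L^{p}$ estimates, which for the flat Laplacian go back to Peral \cite{Peral} and Miyachi \cite{Miyachi}. The second, due to Tao \cite{Tao}, is that such an operator is of weak type $(1,1)$. Only the second theorem applies to arbitrary integrable data. Already for the flat Laplacian in the plane, one can neither lower the loss $\frac{n-1}{2}$ nor replace $L^{1,\infty}$ by $L^{1}$. For later weak type results in smooth settings, see \cite{CR,WY}.

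Much of the theory of smooth waves persists for $C^{1,1}$ coefficients, starting with Smith's parametrix \cite{Smith98}, whereas the Strichartz estimates fail below this class \cite{SmithSogge}. Hassell and Rozendaal \cite{HR} proved the sharp fixed-time $L^{p}$ estimates, $1<p<\infty$, for coefficients in $C^{1,1}\cap C^{r}$ with $r>1+(n-1)|\frac1p-\frac12|$. The work closest to ours is by Liu, Rozendaal and Song \cite{LRS}, who reached $p=1$ and $p=\infty$. In particular, they extended the first endpoint theorem:
\begin{equation}\label{eq:LRS}
V_{j}(t):H^{1}(\Rn)\to L^{1}(\Rn)\quad\text{for coefficients in }C^{1,1}\cap C^{r},\ r>\tfrac{n+1}{2}.
\end{equation}
See also \cite{FP} for structured Lipschitz coefficients and \cite{RS} for local smoothing.

To our knowledge, the second endpoint theorem has had no counterpart in this theory. The method of \cite{HR,LRS} iterates Duhamel's formula on the Hardy spaces for Fourier integral operators, and the Sobolev embeddings for these spaces require data in a Hardy space. Tao's proof uses stationary phase, and it needs a number of derivatives of the phase function that grows with $n$.

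\subsection{Main results}

Our main result is that Tao's theorem holds as soon as the principal coefficients have more than two derivatives. In contrast with \eqref{eq:LRS}, this condition does not depend on the dimension.

\begin{theorem}\label{thm:main}
Let $r>2$ and $t_{0}>0$, and suppose that
\[
\Lambda:=e^{e}+\max_{i,j}\|a_{ij}\|_{C^{r}(\Rn)}<\infty.
\]
Then the following statements hold for $j\in\{0,1\}$, $|t|\leq t_{0}$ and $f\in L^{1}\cap L^{2}$.
\begin{enumerate}
\item One has
\[
\|V_{j}(t)f\|_{L^{1,\infty}(\Rn)}\leq C(\log\log\Lambda)\|f\|_{L^{1}(\Rn)},
\]
where $C$ depends only on $n$, $r$, $t_{0}$, the ellipticity constant and the $C^{1,1}$ norms of the coefficients.
\item There are finitely many $s_{l}\in C^{\infty}(\Rn\setminus\{0\})$, homogeneous of degree zero and depending only on $n$, such that
\[
V_{j}(t)f=\sum_{l}s_{l}(D)\mathcal{A}_{j,l}(t)f+\mathcal{E}_{j}(t)f
\]
for operators $\mathcal{A}_{j,l}(t)$ and $\mathcal{E}_{j}(t)$ that are bounded on $L^{1}(\Rn)$, uniformly in $|t|\leq t_{0}$.
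\end{enumerate}
\end{theorem}

There is no restriction on $t_{0}$, so arbitrary caustics are allowed. Although $L^{1,\infty}$ is not normable, the second statement lets us treat the inhomogeneous equation.

\begin{corollary}\label{cor:inhom}
Under the assumptions of Theorem \ref{thm:main}, there is a $C\geq0$ such that the solution of \eqref{eq:wave}, for Schwartz functions $u_{0}$, $u_{1}$ and $F$, satisfies
\[
\sup_{|t|\leq t_{0}}\|u(t)\|_{L^{1,\infty}}\leq C\Big(\|\lb D\rb^{\frac{n-1}{2}}u_{0}\|_{1}+\|\lb D\rb^{\frac{n-3}{2}}u_{1}\|_{1}+\int_{-t_{0}}^{t_{0}}\|\lb D\rb^{\frac{n-3}{2}}F(s)\|_{1}\ud s\Big).
\]
\end{corollary}

The next theorem uses only the standing $C^{1,1}$ assumption. Here and below, $\psi\in C^{\infty}_{c}(\frac12,2)$ satisfies $\sum_{k\in\mathbb{Z}}\psi(2^{-k}\tau)=1$ for $\tau>0$.

\begin{theorem}\label{thm:C11}
For each $t_{0}>0$ there is a $C\geq0$ such that the following statements hold for $j\in\{0,1\}$, $|t|\leq t_{0}$ and $f\in L^{1}\cap L^{2}$.
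\begin{enumerate}
\item For all $K\geq1$,
\[
\Big\|V_{j}(t)\sum_{K\leq k\leq 2K}\psi(2^{-k}|D|)f\Big\|_{L^{1,\infty}(\Rn)}\leq C\|f\|_{L^{1}(\Rn)}.
\]
\item For all $\alpha>0$,
\[
|\{|V_{j}(t)f|>\alpha\}|\leq C\int_{\Rn}\frac{|f|}{\alpha}\log\log\Big(e^{e}+\frac{|f|}{\alpha}\Big)\ud x.
\]
\end{enumerate}
\end{theorem}

Thus, for $C^{1,1}$ coefficients, the weak type bound is uniform over the frequency bands $R\leq|\xi|\leq R^{2}$. For comparison, a non-negative function lies locally in a Hardy space only if it lies locally in $L\log L$. We do not know whether the double logarithm can be removed, so weak type $(1,1)$ for general $C^{1,1}$ coefficients remains open.

\subsection{Successive smoothing}

At frequency $\la$ one usually truncates the coefficients at frequency $\la^{1/2}$, as in \cite{Smith98}. We use all the truncations at frequencies $2^{\nu}\la^{1/2}$ and compare consecutive evolutions. These differ by $O(4^{-\nu})$ on $L^{2}$. For a point source, both are concentrated in a layer of thickness $4^{\nu}\la^{-1}$ around the wave front. So the Cauchy--Schwarz inequality costs only about $2^{\nu}$, in every dimension. The concentration comes from moment bounds for coherent states, a technique used for example in \cite{KT}. Weighted phase space estimates for $C^{1,1}$ coefficients also appear in \cite{Smith14}.

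\subsection{Radon transforms and Gaussian beams}

It remains to sum over dyadic frequencies. For Theorem \ref{thm:C11}, we cut $f$ into cubes of side length $2^{-K}$ and apply a Calder\'on--Zygmund decomposition to the Radon transform of each piece. The good parts are orthogonal. The bad parts produce waves that are small outside exceptional sets like those in \cite{SSS}. The space $L\log\log L$ is familiar from work of Seeger, Tao and Wright on singular Radon transforms \cite{STW}.

The idea of factoring into a singular integral and an average over the wave front is taken from \cite{Tao}, where it is attributed to Stein. So is the splitting according to the size of the Jacobian $J$ of the front, and the damping by $J^{1/2}$. What is different here is how the average is obtained. We use Gaussian beams \cite{Ralston} that are chosen to be very narrow at the \emph{final} time. Their amplitudes then contain the factor $J^{1/2}$ automatically, and the degenerate part is handled by the triangle inequality. The remaining part needs a single integration by parts, for which H\"older continuity of the linearized flow suffices. The freedom to choose the width of the Gaussians is classical, cf.~\cite{Kay,LSV}.

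\subsection{Organization of this article}

Section \ref{sec:prelim} contains background on energy estimates, symbols and rays. Section \ref{sec:dyadic} deals with a single dyadic frequency. Theorem \ref{thm:C11} is proved in Section \ref{sec:bands}, and Theorem \ref{thm:main} and Corollary \ref{cor:inhom} in Section \ref{sec:factor}.

\subsection{Notation and terminology}

We fix $t_{0}>0$, and all times lie in $[-t_{0},t_{0}]$. We write $\|\cdot\|_{p}$ for the $L^{p}$ norm, $\lb\xi\rb=(1+|\xi|^{2})^{1/2}$ and $\hat{\xi}=\xi/|\xi|$, and $\ud\w$ is surface measure on $S^{n-1}$. Symbols are quantized in the standard way, with derivatives acting first. We fix a real and even $\ph\in C^{\infty}_{c}(\Rn)$, supported in the unit ball, with $\ph=1$ near zero.

Constants implicit in $\lesssim$, $\eqsim$ and $O(\cdot)$ may depend on $n$, $t_{0}$, the ellipticity constant, the $C^{1,1}$ norms, and orders of differentiation or decay. In Section \ref{sec:factor} they may depend on $r$, but never on $\Lambda$. Bounds involving an exponent $N$ hold for every $N\geq0$. Throughout,
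\[
\la=2^{k},\qquad h=\la^{-1/2},\qquad k\geq k_{0},
\]
where $k_{0}$ is a large fixed integer.

\section{Preliminaries}\label{sec:prelim}

This section records three elementary tools.

\subsection{Energy estimates}

For $y\in\Rn$, set $\|v\|_{s,y}:=\|\lb\cdot-y\rb^{n}v\|_{W^{s,2}(\Rn)}$. Then $\|v\|_{1}\lesssim\|v\|_{0,y}$. If $\widehat{v}$ is supported where $|\xi|\eqsim\la$, then $\|v\|_{\pm1,y}\lesssim\la^{\pm1}\|v\|_{0,y}$. Solutions of \eqref{eq:wave} satisfy
\begin{equation}\label{eq:energy}
\|u(t)\|_{0,y}\lesssim\|u_{0}\|_{0,y}+\|u_{1}\|_{-1,y}+\sup_{s}\|F(s)\|_{-1,y}.
\end{equation}
Indeed, conjugating $L$ by the weight gives an operator of the form \eqref{eq:L}, with the same $a_{ij}$ and with lower-order coefficients that are bounded and Lipschitz, uniformly in $y$. Then \eqref{eq:energy} is dual to the classical $W^{1,2}\times L^{2}$ energy estimate for the adjoint of that operator.

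\subsection{Symbols at a fixed frequency}

Let $S^{m}_{\la}$ consist of the symbols $a(x,\xi)$ that vanish unless $|\xi|\lesssim\la$ and that satisfy $|\partial_{\xi}^{\beta}a|\lesssim\la^{m-|\beta|}$ for all $\beta$. No smoothness in $x$ is required. The kernel of $a(x,D)$ is $O(\la^{m+n}\lb\la(x-z)\rb^{-N})$. So $a(x,D)$ has norm $O(\la^{m})$ on $L^{2}$, and with respect to each $\|\cdot\|_{0,y}$. Taylor expansion in the kernels gives the following standard facts.
\begin{enumerate}
\item[(S1)] If $a\in S^{1}_{\la}$, then conjugation by $\lb\cdot-y\rb^{n}$ changes $a(x,D)$ by an operator of norm $O(1)$ on $L^{2}$.
\item[(S2)] If $a$ is real and $a,\partial_{x}a\in S^{1}_{\la}$, then $a(x,D)-a(x,D)^{*}$ has norm $O(1)$ on $L^{2}$.
\item[(S3)] If $\partial_{x}^{\alpha}a\in S^{1}_{\la}$ for $|\alpha|\leq2$, then $a(x,D)^{2}$ has symbol $a^{2}-i\partial_{\xi}a\cdot\partial_{x}a$, modulo $S^{0}_{\la}$.
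\end{enumerate}

\subsection{Rays and wave fronts}

Set $H(x,\xi):=(\sum_{i,j}a_{ij}(x)\xi_{i}\xi_{j})^{1/2}$. Let $\chi_{t}(y,\eta)=(x_{t},\xi_{t})$ be the solution of $\dot{x}=\partial_{\xi}H$, $\dot{\xi}=-\partial_{x}H$ that starts at $(y,\eta)$. Then $x_{t}$ and $\xi_{t}$ are homogeneous in $\eta$ of degrees $0$ and $1$, and $C_{0}^{-1}|\eta|\leq|\xi_{t}|\leq C_{0}|\eta|$ for some $C_{0}\geq1$. For $\theta,\rho>0$ and $\w\in S^{n-1}$, set
\begin{align*}
\Pi((z,\xi),\theta)&:=\{x\in\Rn\mid|x-z|\leq\theta,\ |\xi\cdot(x-z)|\leq\theta^{2}\},\\
\Sigma_{t}(y,\w,\rho,\theta)&:=\bigcup_{\w'\in S^{n-1},\,|\w'-\w|\leq\rho}\Pi(\chi_{t}(y,\w'),\theta).
\end{align*}
The second set is a layer around a piece of the wave front emanating from $y$.

\begin{lemma}\label{lem:flow}
Let $y,y'\in\Rn$ and $\w,\w'\in S^{n-1}$ satisfy
\[
|y-y'|^{2}+|\w-\w'|^{2}+|\w\cdot(y-y')|\lesssim\theta^{2}.
\]
Then the corresponding rays satisfy
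\begin{equation}\label{eq:flow}
|x_{t}-x_{t}'|^{2}+|\xi_{t}-\xi_{t}'|^{2}+|\xi_{t}\cdot(x_{t}-x_{t}')|\lesssim\theta^{2},
\end{equation}
and $\Pi(\chi_{t}(y',\w'),\theta)\subseteq\Pi(\chi_{t}(y,\w),C\theta)$. Moreover, for all $\rho,\theta>0$,
\begin{equation}\label{eq:volume}
|\Sigma_{t}(y,\w,\rho,\theta)|\lesssim(\rho+\theta)^{n-1}\theta^{2}.
\end{equation}
\end{lemma}

\begin{proof}
Gronwall's inequality bounds the first two terms in \eqref{eq:flow}. By Euler's identity, the time derivative of $\xi_{t}\cdot(x_{t}-x_{t}')$ equals
\begin{align*}
&\big[H(x_{t},\xi_{t})+\partial_{x}H(x_{t},\xi_{t})\cdot(x_{t}'-x_{t})-H(x_{t}',\xi_{t})\big]\\
&\qquad+\big[H(x_{t}',\xi_{t})-\xi_{t}\cdot\partial_{\xi}H(x_{t}',\xi_{t}')\big].
\end{align*}
Both brackets are remainders of first-order Taylor expansions, so they are $O(\theta^{2})$. This proves \eqref{eq:flow}, and the inclusion follows from the triangle inequality. For \eqref{eq:volume}, cover the cap of radius $\rho$ by $O((1+\rho/\theta)^{n-1})$ caps of radius $\theta$. Each contributes a set of measure $O(\theta^{n+1})$.
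\end{proof}

\section{Estimates at a single frequency}\label{sec:dyadic}

In this section the coefficients are only $C^{1,1}$. We estimate waves from a point source, and we reduce the main theorems to statements about half-wave operators.

\subsection{Half-wave operators}

Set
\[
H^{0}:=\frac{1}{2H}\Big(\sum_{i,j}(D_{i}a_{ij})\xi_{j}+\sum_{j\geq1}a_{j}\xi_{j}+i\partial_{\xi}H\cdot\partial_{x}H\Big).
\]
This symbol is Lipschitz in $x$ and homogeneous of degree zero in $\xi$. For $\mu\geq1$, let $H_{\mu}:=\ph(D_{x}/\mu)H$ and $H^{0}_{\mu}:=\ph(D_{x}/\mu)H^{0}$. For $|\xi|\eqsim1$ one has
\begin{equation}\label{eq:smoothing}
\begin{gathered}
|\partial_{x}^{\alpha}H_{\mu}|\lesssim\mu^{\max(|\alpha|-2,0)},\qquad|\partial_{x}^{\alpha}H^{0}_{\mu}|\lesssim\mu^{\max(|\alpha|-1,0)},\\
\mu|H-H_{\mu}|+|\partial_{x}(H-H_{\mu})|+|H^{0}-H^{0}_{\mu}|\lesssim\mu^{-1},
\end{gathered}
\end{equation}
and the same bounds hold after differentiation in $\xi$.

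Fix real $\psi_{1},\psi_{2}\in C^{\infty}_{c}(\Rn\setminus\{0\})$ such that $\psi_{1}=1$ near $\{(4C_{0})^{-1}\leq|\xi|\leq4C_{0}\}$ and $\psi_{2}=1$ near the support of $\psi_{1}$. Let $\mu_{\nu}:=2^{\nu}\la^{1/2}$, and let $\nu_{*}$ be the largest integer with $\mu_{\nu_{*}}\leq\la^{4/5}$. For $0\leq\nu\leq\nu_{*}$, let $A_{\nu}$ be the operator with symbol
\[
\psi_{2}(\xi/\la)\big(H_{\mu_{\nu}}(x,\xi)+H^{0}_{\mu_{\nu}}(x,\xi)\big),
\]
and write $A:=A_{\nu_{*}}$. We suppress the dependence on $k$.

Since $\mu_{\nu}$ is much smaller than $\la$, each function in the range of $A_{\nu}$ has Fourier support where $|\xi|\eqsim\la$. Hence $e^{-itA_{\nu}}$ preserves this property, and it preserves the Schwartz class. By (S1) and (S2), it has norm $O(1)$ on $L^{2}$ and with respect to $\|\cdot\|_{0,y}$. By \eqref{eq:smoothing}, $A_{\nu}-A_{\nu-1}$ has norm $O(\la\mu_{\nu}^{-2}+\mu_{\nu}^{-1})=O(4^{-\nu})$. So Duhamel's formula gives
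\begin{equation}\label{eq:difference}
\|e^{-itA_{\nu}}-e^{-itA_{\nu-1}}\|_{L^{2}\to L^{2}}\lesssim\delta4^{-\nu},\qquad1\leq\nu\leq\nu_{*},
\end{equation}
with $\delta=1$. In Section \ref{sec:factor} a smaller $\delta$ will be available.

\subsection{Wave packets}

A \emph{profile} is a Schwartz function $G(\sigma,X)$ on $\R\times\Rn$ that vanishes for $\sigma\notin[\frac14,4]$. Set
\[
\|G\|_{(m)}:=\sum_{|\alpha|+|\beta|+2j\leq m}\sup_{\sigma}\|X^{\alpha}D_{X}^{\beta}\partial_{\sigma}^{j}G(\sigma,\cdot)\|_{2}.
\]
The associated wave packet at $(z,\xi)$ is
\[
\Phi_{(z,\xi)}[G](x):=\la^{\frac{n+1}{2}}\int_{\R}e^{i\la\sigma\xi\cdot(x-z)}G\Big(\sigma,\frac{x-z}{h}\Big)\ud\sigma.
\]
Let $(x_{t},\xi_{t})=\chi_{t}(y,\w)$ with $\w\in S^{n-1}$, and let $\mu=\mu_{\nu}$. Substituting $e^{i\la\sigma\xi_{t}\cdot(x-x_{t})}G_{t}(\sigma,(x-x_{t})/h)$ into $i\partial_{t}v=A_{\nu}v$, one finds that
\begin{equation}\label{eq:profile}
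e^{-itA_{\nu}}\Phi_{(y,\w)}[G]=\Phi_{(x_{t},\xi_{t})}[G_{t}],\qquad i\partial_{t}G_{t}=(R+R^{0})(X,D_{X})G_{t},
\end{equation}
where $G_{0}=G$ and
\begin{align*}
R(X,\Xi)&:=\la(\psi_{2}H_{\mu})(x_{t}+hX,\sigma\xi_{t}+h\Xi)\\
&\qquad-\la\big(H+hX\cdot\partial_{x}H+h\Xi\cdot\partial_{\xi}H\big)(x_{t},\sigma\xi_{t}),\\
R^{0}(X,\Xi)&:=(\psi_{2}H^{0}_{\mu})(x_{t}+hX,\sigma\xi_{t}+h\Xi).
\end{align*}

\begin{lemma}\label{lem:packet}
Let $\kappa:=2^{\nu}$. Then $\|G_{t}\|_{(m)}\lesssim\kappa^{m}\|G_{s}\|_{(m)}$ for all $m$, $s$ and $t$. Moreover, for each $N$ there is an $m$ such that
\begin{equation}\label{eq:packet}
|\Phi_{(x_{t},\xi_{t})}[G_{t}](x)|\lesssim\kappa^{n}\la^{\frac{n+1}{2}}\Big(1+\frac{|x-x_{t}|^{2}+|\xi_{t}\cdot(x-x_{t})|}{\kappa^{2}h^{2}}\Big)^{-N}\|G\|_{(m)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ denote a multi-index in $(X,\Xi)$. We first show that, for every $j$,
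\begin{equation}\label{eq:Rbounds}
\begin{aligned}
\|(\partial_{\sigma}^{j}\partial^{\gamma}R^{0})(X,D)v\|_{2}&\lesssim\kappa^{|\gamma|}\|v\|_{2}&&\text{for all }\gamma,\\
\|(\partial_{\sigma}^{j}\partial^{\gamma}R)(X,D)v\|_{2}&\lesssim\kappa^{|\gamma|-2}\|v\|_{2}&&\text{if }|\gamma|\geq2,\\
\|(\partial_{\sigma}^{j}\partial^{\gamma}R)(X,D)v\|_{2}&\lesssim\sum_{|\alpha|+|\beta|\leq2-|\gamma|}\|X^{\alpha}D^{\beta}v\|_{2}&&\text{if }|\gamma|\leq1.
\end{aligned}
\end{equation}
Since $h\mu=\kappa$, \eqref{eq:smoothing} shows that the symbols in the first two lines belong to $\kappa^{|\gamma|}S^{0}_{1/h}$ and $\kappa^{|\gamma|-2}S^{0}_{1/h}$. For the third line, note that the value and the gradient of $\partial_{\sigma}^{j}R$ at the origin are $O(\la\mu^{-2}+\la h\mu^{-1})=O(1)$. Apply Taylor's formula, first in $X$ at fixed $\Xi$, and then in $\Xi$. This writes $\partial_{\sigma}^{j}\partial^{\gamma}R$ as a finite sum of terms $X^{\alpha}a(X,\Xi)\Xi^{\beta}$ with $|\alpha|+|\beta|\leq2-|\gamma|$. Here either $a\in S^{0}_{1/h}$, or $a$ depends only on $\Xi$ and is bounded along with its derivatives. Commuting $X^{\alpha}$ past $a(X,D)$ only produces $\Xi$ derivatives of $a$, so \eqref{eq:Rbounds} follows.

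Now fix $\sigma$. Give the monomial $P=X^{\alpha}D^{\beta}\partial_{\sigma}^{j}$ the degree $\deg P=|\alpha|+|\beta|+2j$, and set
\[
E_{m}(t):=\sum_{\deg P\leq m}\kappa^{-\deg P}\|PG_{t}\|_{2}.
\]
The commutator $[P,R(X,D)]$ is a linear combination of terms $(\partial_{\sigma}^{j'}\partial^{\gamma}R)(X,D)P'$, where $|\gamma|+j'\geq1$ and $\deg P'=\deg P-|\gamma|-2j'$. By \eqref{eq:Rbounds}, each such term maps $G_{t}$ to a function of norm $O(\kappa^{\deg P}E_{m}(t))$, if $\deg P\leq m$. For $\gamma=0$ this uses that $j'\geq1$. The same bound holds for $R^{0}$.

For fixed $\sigma$, the evolution in \eqref{eq:profile} from time $s$ to time $t$ has the same $L^{2}$ norm as $e^{-i(t-s)A_{\nu}}$. So Duhamel's formula and Gronwall's inequality yield $E_{m}(t)\lesssim E_{m}(s)$, which proves the first claim. By a Sobolev embedding,
\[
|\partial_{\sigma}^{j}G_{t}(\sigma,X)|\lesssim\kappa^{n+2j}\lb X/\kappa\rb^{-2N}\|G\|_{(m)}
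\]
for $j\leq N$ and $m$ large. Integration by parts in $\sigma$ now gives \eqref{eq:packet}.
\end{proof}

In particular, for $\nu=0$ and some $m=m(n)$,
\begin{equation}\label{eq:packetL1}
\|e^{-itA_{0}}\Phi_{(y,\w)}[G]\|_{1}\lesssim\|G\|_{(m)}.
\end{equation}

\subsection{Waves from a point source}

For $W(\eta,X)$ supported in $\frac14\leq|\eta|\leq4$, set
\[
\I_{y}[W](x):=\la^{\frac{n+1}{2}}\int_{\Rn}e^{i\la\eta\cdot(x-y)}W\Big(\eta,\frac{x-y}{h}\Big)\ud\eta.
\]
In polar coordinates, this reads
\begin{equation}\label{eq:polar}
\I_{y}[W]=\int_{S^{n-1}}\Phi_{(y,\w)}[\sigma^{n-1}W(\sigma\w,X)]\ud\w.
\end{equation}

\begin{definition}
Let $\w\in S^{n-1}$ and $\la^{-1/5}\leq\rho\leq2$. A function $q(\eta)$ is \emph{adapted to $(\w,\rho)$} if it vanishes unless $\frac14\leq|\eta|\leq4$ and $|\hat{\eta}-\w|\leq\rho$, and if
\[
|\partial_{\eta}^{\alpha}(\eta\cdot\partial_{\eta})^{j}q|\lesssim\rho^{1-n-|\alpha|}
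\]
for all $\alpha$ and $j$. For $\rho=2$ we call $q$ \emph{standard}.
\end{definition}

\begin{proposition}\label{prop:point}
Let $q$ be adapted to $(\w,\rho)$, and let $v:=\I_{y}[q]$. Then:
\begin{enumerate}
\item $\|e^{-itA}v\|_{1}\lesssim1$;
\item $\|e^{-itA}v\|_{L^{1}(\Rn\setminus\Sigma_{t}(y,\w,\rho,\Gamma h))}\lesssim\Gamma^{-1/4}$ for $1\leq\Gamma\leq\la$;
\item $\|e^{-itA}v-e^{-itA_{0}}v\|_{1}\lesssim\delta^{1/2}$ if \eqref{eq:difference} holds with $\delta\in[\la^{-1},1]$;
\item $\|(1-\psi_{1}(D/\la))e^{-itA}v\|_{1,y}\lesssim\la^{-N}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $v$ decays rapidly away from $y$ on the scale $(\la\rho)^{-1}\leq\la^{-4/5}$. Hence $v':=v-\I_{y}[q(\eta)\ph(X)]$ satisfies $\|v'\|_{1,y}\lesssim\la^{-N}$. The same is true of $e^{-itA_{\nu}}v'=v'-i\int_{0}^{t}A_{\nu}e^{-isA_{\nu}}v'\ud s$. By \eqref{eq:polar}, $v-v'$ is an integral, over a cap of radius $\rho$, of packets whose profiles are $O(\rho^{1-n})$ in each norm $\|\cdot\|_{(m)}$.

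Write $v_{\nu}:=e^{-itA_{\nu}}v$ and $\Sigma(\theta):=\Sigma_{t}(y,\w,\rho,\theta)$. Integrating \eqref{eq:packet}, we obtain $\|v_{0}\|_{1}\lesssim1$ and
\begin{equation}\label{eq:tail}
\|v_{\nu}\|_{L^{1}(\Rn\setminus\Sigma(\Gamma2^{\nu}h))}\lesssim2^{(2n+1)\nu}\Gamma^{-N},\qquad1\leq\Gamma\leq\la.
\end{equation}
Since $2^{\nu}h\leq\la^{-1/5}\leq\rho$, \eqref{eq:volume} and Plancherel's theorem give
\[
|\Sigma(\Gamma2^{\nu}h)|^{1/2}\lesssim\Gamma^{\frac{n+1}{2}}\rho^{\frac{n-1}{2}}2^{\nu}h,\qquad\|v\|_{2}\lesssim h^{-1}\rho^{-\frac{n-1}{2}}.
\]
Use \eqref{eq:difference} and the Cauchy--Schwarz inequality on this set, and \eqref{eq:tail} on its complement. With $\Gamma=(2^{\nu}/\delta)^{1/(n+1)}$, the result is
\begin{equation}\label{eq:telescope}
\|v_{\nu}-v_{\nu-1}\|_{1}\lesssim\delta2^{-\nu}\Gamma^{\frac{n+1}{2}}+2^{(2n+1)\nu}\Gamma^{-N}\lesssim(\delta2^{-\nu})^{1/2}.
\end{equation}
Summation over $\nu$ proves (1) and (3).

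For (2), let $\nu\leq\nu_{*}$ be maximal with $2^{\nu}\leq\Gamma^{1/2}$. Then $\|v_{\nu_{*}}-v_{\nu}\|_{1}\lesssim\Gamma^{-1/4}$ by \eqref{eq:telescope}. Now apply \eqref{eq:tail} with $2^{-\nu}\Gamma\geq\Gamma^{1/2}$ in place of $\Gamma$.

For (4), note that $1-\psi_{1}(D/\la)$ acts on $G_{t}$ as the multiplier $1-\psi_{1}(\sigma\xi_{t}+h\Xi)$, which vanishes unless $|\Xi|\gtrsim h^{-1}$. By Lemma \ref{lem:packet}, the resulting profile is $O(\kappa^{m}(\kappa h)^{N}\rho^{1-n})$ in $\|\cdot\|_{(m)}$. This suffices, because $\kappa h\leq\la^{-1/5}$.
\end{proof}

\subsection{Reduction to half waves}

For the rest of the article we fix $j\in\{0,1\}$ as in the main theorems. Set
\[
p(y,\w):=\frac{1}{2(2\pi)^{n}}\Big(\frac{i}{H(y,\w)}\Big)^{j},\qquad q_{y}(\eta):=\psi(|\eta|)|\eta|^{-\frac{n-1}{2}}p(y,\hat{\eta}),
\]
and
\[
T_{k}(t)f:=e^{-itA}\int_{\Rn}\I_{y}[q_{y}]f(y)\ud y.
\]
Each $q_{y}$ is standard, and $|\I_{y}[q_{y}](x)|\lesssim\la^{(n+1)/2}\lb\la(x-y)\rb^{-N}$. So Proposition \ref{prop:point} and Schur's test yield
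\begin{equation}\label{eq:Tk}
\|T_{k}(t)\|_{L^{1}\to L^{1}}\lesssim1,\qquad\|T_{k}(t)\|_{L^{2}\to L^{2}}\lesssim2^{-k(n-1)/2}.
\end{equation}

\begin{proposition}\label{prop:reduction}
For $k\geq k_{0}$ one has
\[
\|V_{j}(t)\psi(2^{-k}|D|)-T_{k}(t)-(-1)^{j}T_{k}(-t)\|_{L^{1}\to L^{1}}\lesssim2^{-k/10}.
\]
Moreover, $V_{j}(t)a(D)$ is bounded on $L^{1}$, uniformly in $t$, for each $a\in C^{\infty}_{c}(\Rn)$.
\end{proposition}

\begin{proof}
It suffices to apply these operators to a point mass $\delta_{y}$ and to bound the result in $\|\cdot\|_{0,y}$. The second statement then follows directly from \eqref{eq:energy}.

Let $v(t):=(e^{-itA}+(-1)^{j}e^{itA})\I_{y}[q_{y}]$. Then $\|v(t)\|_{0,y}\lesssim\la^{1/2}$ and $(\partial_{t}^{2}+L)v=(L-A^{2})v$. Let $\mu=\mu_{\nu_{*}}\eqsim\la^{4/5}$, and let $L_{\mu}$ arise from \eqref{eq:L} by applying $\ph(D/\mu)$ to each coefficient. Because of the divergence form,
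\[
\|(L-L_{\mu})v\|_{-1,y}\lesssim\mu^{-2}\|v\|_{1,y}\lesssim\la^{-1/10}.
\]
By (S3), \eqref{eq:smoothing} and the choice of $H^{0}$, the symbol of $(L_{\mu}-A^{2})\psi_{1}(D/\la)$ lies in $\mu^{-2}S^{2}_{\la}$. The range of this operator consists of functions with Fourier support where $|\xi|\eqsim\la$. Combined with Proposition \ref{prop:point} (4), this gives
\[
\|(L_{\mu}-A^{2})v\|_{-1,y}\lesssim\mu^{-2}\la^{3/2}\lesssim\la^{-1/10}.
\]

It remains to compare initial data. Let $v_{*}:=|D|^{j-\frac{n-1}{2}}\psi(|D|/\la)\delta_{y}$. For $j=0$, the data of $v$ are exactly $(v_{*},0)$. For $j=1$ they are $(0,-2iA\I_{y}[q_{y}])$, whereas $v_{*}=-2iH(y,D)\I_{y}[q_{y}]$. The symbol of $A-H(y,D)\psi_{2}(D/\la)$ lies in $(x-y)\cdot S^{1}_{\la}+S^{0}_{\la}$, and $\|(x-y)\I_{y}[q_{y}]\|_{0,y}\lesssim\la^{-1/2}$. So $\partial_{t}v(0)-v_{*}$ is $O(\la^{1/2})$ in $\|\cdot\|_{0,y}$, and hence $O(\la^{-1/2})$ in $\|\cdot\|_{-1,y}$. Finally, replacing the power of $|D|$ by that of $\lb D\rb$ changes $v_{*}$ by $O(\la^{-3/2})$ in $\|\cdot\|_{-j,y}$. Now apply \eqref{eq:energy}.
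\end{proof}

From here on we fix $t$ and write $T_{k}=T_{k}(t)$. We also set $g(\sigma):=\sigma^{\frac{n-1}{2}}\psi(\sigma)$.

\section{Wave equations with $C^{1,1}$ coefficients}\label{sec:bands}

In this section we sum the $T_{k}$ over long ranges of $k$ and prove Theorem \ref{thm:C11}.

\subsection{A decomposition on frequency bands}

\begin{proposition}\label{prop:band}
Let $K\geq k_{0}$, and let $\K$ be a set of integers in $[K,\frac54K]$. Let $f\in L^{1}\cap L^{2}$ and $\alpha>0$. Then there are a set $E\subseteq\Rn$ and a decomposition
\[
\sum_{k\in\K}T_{k}f=\sum_{k\in\K}\mathcal{G}_{k}+\mathcal{B}
\]
such that $\mathcal{G}_{k}$ has Fourier support where $|\xi|\eqsim2^{k}$, and
\[
|E|\lesssim\alpha^{-1}\|f\|_{1},\qquad\sum_{k\in\K}\|\mathcal{G}_{k}\|_{2}^{2}\lesssim\alpha\|f\|_{1},\qquad\|\mathcal{B}\|_{L^{1}(\Rn\setminus E)}\lesssim\|f\|_{1}.
\]
\end{proposition}

\begin{proof}
Let $\ell:=2^{-K}$. For $k\in\K$, let $\rho=\rho_{k}:=2^{K-k}=(\la\ell)^{-1}$. The restriction on $k$ says precisely that $\la^{-1/5}\leq\rho\leq1$.

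\subsubsection{Localization}

Tile $\Rn$ by cubes $Q$ with side length $\ell$ and centers $y_{Q}$. Fix a Schwartz function $\phi$ such that $|\phi|\geq1$ on $[-\frac12,\frac12]^{n}$ and $\widehat{\phi}(\zeta)=0$ for $|\zeta|>\frac18$. Set $\phi_{Q}(x):=\phi((x-y_{Q})/\ell)$. For $y\in Q$ one has $\phi_{Q}\I_{y}[q_{y_{Q}}]=\I_{y}[\tilde{q}]$, where
\[
\tilde{q}(\eta)=\frac{1}{(2\pi)^{n}}\int_{\Rn}q_{y_{Q}}(\eta-\rho\zeta)e^{i\zeta\cdot(y-y_{Q})/\ell}\widehat{\phi}(\zeta)\ud\zeta.
\]
Since $p$ and its $\w$ derivatives are Lipschitz in $y$, the function $q_{y}-\tilde{q}/\phi_{Q}(y)$ is $\rho+\ell$ times a standard function. Also, $\sum_{k\in\K}(\rho_{k}+\ell)\lesssim1$. So by Proposition \ref{prop:point} (1), at the cost of an acceptable contribution to $\mathcal{B}$, we may replace $T_{k}f$ by
\begin{equation}\label{eq:localized}
e^{-itA}\sum_{Q}\phi_{Q}\int_{Q}\I_{y}[q_{y_{Q}}]\frac{f(y)}{\phi_{Q}(y)}\ud y.
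\end{equation}

\subsubsection{The Radon transform}

Let $\gamma_{k}(s):=\int_{0}^{\infty}e^{i\tau s}\tau^{\frac{n-1}{2}}\psi(\tau/\la)\ud\tau$, so that
\[
\I_{y}[q_{y_{Q}}](x)=\int_{S^{n-1}}p(y_{Q},\w)\gamma_{k}(\w\cdot(x-y))\ud\w.
\]
Let $\mathcal{Z}:=S^{n-1}\times[-n,n]$. Push the measure $p(y_{Q},\w)\phi_{Q}(y)^{-1}f(y)\ud y\ud\w$ on $Q\times S^{n-1}$ forward under the map
\[
(y,\w)\mapsto(\w,\w\cdot(y-y_{Q})/\ell).
\]
The result has a density $F_{Q}\in L^{1}(\mathcal{Z})$. This density does not depend on $k$, and $\|F_{Q}\|_{1}\lesssim\|f\|_{L^{1}(Q)}$. Now \eqref{eq:localized} equals
\begin{equation}\label{eq:plates}
\sum_{Q}\int_{\mathcal{Z}}e^{-itA}P_{k,Q,z}\,F_{Q}(z)\ud z,
\end{equation}
where, for $z=(\w,s)$,
\[
P_{k,Q,z}(x):=\phi_{Q}(x)\gamma_{k}(\w\cdot(x-y_{Q})-\ell s).
\]

Let $y_{z}:=y_{Q}+\ell s\w$, and write $\eta':=\eta-(\eta\cdot\w)\w$. Fourier inversion for $\phi$ shows that $P_{k,Q,z}=\I_{y_{z}}[q]$, with
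\[
q(\eta)=\frac{\rho^{1-n}}{(2\pi)^{n}}\int_{\R}\widehat{\phi}\Big(\frac{\eta'}{\rho}+\tau\w\Big)e^{is\tau}g(\eta\cdot\w-\rho\tau)\ud\tau.
\]
This is $\rho^{1-n}$ times a uniformly smooth function of $(\eta\cdot\w,\eta'/\rho)$, and it is adapted to $(\w,\rho)$. A first derivative of $P_{k,Q,z}$ in $z$ is $\rho^{-1}$ times a function of the same form, with $g$ replaced by $i\sigma g$ and with $\phi$ multiplied by a constant or a linear function. So Proposition \ref{prop:point} (1) gives
\begin{equation}\label{eq:lipschitz}
\|e^{-itA}(P_{k,Q,z}-P_{k,Q,z'})\|_{1}\lesssim\rho_{k}^{-1}|z-z'|.
\end{equation}

Apply the Calder\'on--Zygmund decomposition on $\mathcal{Z}$ (see \cite{CW}) to $F_{Q}$, at height $\alpha\ell$. This gives $F_{Q}=g_{Q}+\sum_{B}b_{B}$, where $b_{B}$ has integral zero and is supported in a ball $B$ of radius $r_{B}\lesssim1$, and where
\begin{equation}\label{eq:CZ}
\|g_{Q}\|_{2}^{2}\lesssim\alpha\ell\|F_{Q}\|_{1},\qquad\sum_{B}\|b_{B}\|_{1}\lesssim\|F_{Q}\|_{1},\qquad\sum_{B}r_{B}^{n}\lesssim\frac{\|F_{Q}\|_{1}}{\alpha\ell}.
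\end{equation}
Because $\mathcal{Z}$ is compact, the decomposition requires $\|F_{Q}\|_{1}\leq c\alpha\ell$ for some $c=c(n)>0$. If this fails, we take $g_{Q}=0$ and the single piece $b_{B}=F_{Q}$, with $B=\mathcal{Z}$ and $r_{B}=3n$. Then \eqref{eq:CZ} still holds. Cancellation will only be used when $r_{B}\leq1$.

\subsubsection{The good part}

Let $\mathcal{G}_{k}$ be the contribution of the $g_{Q}$ to \eqref{eq:plates}. Then $\mathcal{G}_{k}=e^{-itA}\sum_{Q}\phi_{Q}w_{k,Q}$, where
\[
w_{k,Q}(x)=\int_{S^{n-1}}\int_{0}^{\infty}e^{i\tau\w\cdot(x-y_{Q})}\tau^{\frac{n-1}{2}}\psi(2^{-k}\tau)\widehat{g}_{Q}(\w,\ell\tau)\ud\tau\ud\w
\]
and the Fourier transform of $g_{Q}$ is taken in $s$. So $\mathcal{G}_{k}$ has the required Fourier support. By Plancherel's theorem on $\Rn$ and on $\R$,
\[
\sum_{k}\|w_{k,Q}\|_{2}^{2}\lesssim\ell^{-1}\|g_{Q}\|_{2}^{2}\lesssim\alpha\|f\|_{L^{1}(Q)}.
\]
Since $\sum_{Q}|\phi_{Q}|^{2}\lesssim1$, the Cauchy--Schwarz inequality gives $\sum_{k}\|\mathcal{G}_{k}\|_{2}^{2}\lesssim\alpha\|f\|_{1}$.

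\subsubsection{The bad part}

Consider a ball $B$, associated with some $Q$, with center $z_{B}=(\w_{B},s_{B})$ and with $r_{B}>2^{-K/4}$. Set $\theta_{B}:=(\ell r_{B})^{1/2}\leq r_{B}$ and
\[
E_{B}:=\Sigma_{t}(y_{z_{B}},\w_{B},2r_{B},C\theta_{B}).
\]
For $z=(\w,s)\in B$ one has $|y_{z}-y_{z_{B}}|\lesssim\theta_{B}^{2}$. So if $C$ is large, Lemma \ref{lem:flow} shows that
\[
\Sigma_{t}(y_{z},\w,r_{B},\theta_{B})\subseteq E_{B},\qquad|E_{B}|\lesssim\ell r_{B}^{n}.
\]
Let $E$ be the union of all the $E_{B}$. Then $|E|\lesssim\alpha^{-1}\|f\|_{1}$ by \eqref{eq:CZ}.

For an arbitrary $B$, we claim that
\[
\Big\|\int_{B}e^{-itA}P_{k,Q,z}\,b_{B}(z)\ud z\Big\|_{L^{1}(\Rn\setminus E)}\lesssim\min\Big(\frac{r_{B}}{\rho_{k}},\Big(\frac{\rho_{k}}{r_{B}}\Big)^{1/8}\Big)\|b_{B}\|_{1}.
\]
For $r_{B}\leq\rho_{k}$ this follows from \eqref{eq:lipschitz} and the cancellation of $b_{B}$. If $r_{B}>\rho_{k}$, then $r_{B}>2^{-K/4}$, and we apply Proposition \ref{prop:point} (2) with $\Gamma=\theta_{B}/h=(r_{B}/\rho_{k})^{1/2}$. Summing over $k$, $B$ and $Q$ completes the proof.
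\end{proof}

\subsection{Proof of Theorem \ref{thm:C11}}

Functions $\mathcal{G}_{k}$ with Fourier supports as above satisfy $\|\sum_{k}\mathcal{G}_{k}\|_{2}^{2}\lesssim\sum_{k}\|\mathcal{G}_{k}\|_{2}^{2}$. So for disjoint sets $\K_{\nu}$ as in Proposition \ref{prop:band}, and for any $f_{\nu}\in L^{1}\cap L^{2}$, Chebyshev's inequality gives
\begin{equation}\label{eq:manybands}
\Big|\Big\{\Big|\sum_{\nu}\sum_{k\in\K_{\nu}}T_{k}f_{\nu}\Big|>\alpha\Big\}\Big|\lesssim\frac{1}{\alpha}\sum_{\nu}\|f_{\nu}\|_{1}.
\end{equation}
Four such sets cover the integers $k\geq k_{0}$ in $[K,2K]$. Hence (1) follows from Proposition \ref{prop:reduction}.

For (2), let $K_{\nu}:=k_{0}(5/4)^{\nu}$ and $\K_{\nu}:=\mathbb{Z}\cap[K_{\nu},K_{\nu+1})$ for $\nu\geq0$. Let $f_{\nu}$ be the restriction of $f$ to $\{|f|>2^{K_{\nu}/2}\alpha\}$. Then
\[
\sum_{\nu}\|f_{\nu}\|_{1}\lesssim\int_{\Rn}|f|\log\log\Big(e^{e}+\frac{|f|}{\alpha}\Big)\ud x.
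\]
For $k\in\K_{\nu}$, \eqref{eq:Tk} gives $\|T_{k}(f-f_{\nu})\|_{2}\lesssim2^{-k/4}(\alpha\|f\|_{1})^{1/2}$, which is summable in $k$. Now combine Chebyshev's inequality, \eqref{eq:manybands} and Proposition \ref{prop:reduction}.\qed

\section{Wave equations with $C^{r}$ coefficients}\label{sec:factor}

In this section we prove Theorem \ref{thm:main}. We may suppose that $r=2+\veps$ with $0<\veps\leq\frac15$. Until Section \ref{subsec:conclusion} we consider only those $k\geq k_{0}$ for which
\begin{equation}\label{eq:large}
\Lambda\leq\la^{\veps/8}.
\end{equation}
For $|\xi|\eqsim1$, and also after differentiation in $\xi$, we now have
\begin{equation}\label{eq:holder}
\begin{aligned}
|\partial_{x}^{\alpha}(H-H_{\mu})|&\lesssim\Lambda\mu^{|\alpha|-2-\veps}&&\text{if }|\alpha|\leq2,\\
|\partial_{x}^{\alpha}H_{\mu}|&\lesssim\Lambda\mu^{|\alpha|-2-\veps}&&\text{if }|\alpha|\geq3.
\end{aligned}
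\end{equation}
So $A_{\nu}-A_{\nu-1}$ has norm $O(4^{-\nu}(\Lambda\la^{-\veps/2}+\la^{-1/5}))$, and \eqref{eq:difference} holds with $\delta=\la^{-\veps/4}$.

Fix $y$, and regard $(x_{t},\xi_{t})=\chi_{t}(y,\w)$ as a function of $\w\in S^{n-1}$. By Gronwall's inequality, the differential $d\chi_{s}(y,\w)$ is $O(1)$, and its $C^{\veps}$ norm in $\w$ is $O(\Lambda)$. Let $\sB:=\partial_{\eta}x_{t}$ and $\sD:=\partial_{\eta}\xi_{t}$, at $\eta=\w$. Homogeneity and \eqref{eq:flow} give
\begin{equation}\label{eq:B}
\sB\w=0,\qquad\sD\w=\xi_{t},\qquad\sB^{T}\xi_{t}=0.
\end{equation}
The Jacobian of the wave front $\w\mapsto x_{t}$ is
\[
J(\w):=|\det(\sB+\hat{\xi}_{t}\w^{T})|.
\]

\subsection{Gaussian beams that focus at time $t$}

Below, $M\geq1$ is a parameter, and the exponent $C$ in $M^{C}$ depends only on $n$.

\begin{lemma}\label{lem:beam}
There are complex symmetric matrices $Z(\w)$, depending on $M$, and numbers $b_{M}(\w)$ and $b_{\infty}(\w)$, all independent of $\la$, with the following properties.
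\begin{enumerate}
\item $|Z|\lesssim M$ and $\Imag Z\gtrsim M^{-1}$, and the $C^{\veps}$ norms of $Z$ and $b_{M}$ are $O(\Lambda M^{C})$.
\item $|b_{M}-b_{\infty}|\lesssim M^{-1/2}$ and $|b_{\infty}|\lesssim J^{1/2}$.
\item Up to an error of $L^{1}$ norm $O(\Lambda M^{C}\la^{-\veps/2})$,
\[
e^{-itA_{0}}\Phi_{(y,\w)}\big[g(\sigma)e^{i\sigma ZX\cdot X/2}\big]=b_{M}\Phi_{(x_{t},\xi_{t})}\big[M^{\frac{n-1}{2}}g(\sigma)e^{-\sigma M|X|^{2}/2}\big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We evaluate $H^{0}$ and the Hessian blocks of $H$ at $\chi_{s}(y,\w)$, with $H_{x\xi}=(\partial_{x_{i}}\partial_{\xi_{j}}H)_{i,j}=H_{\xi x}^{T}$. Solve the linearized Hamilton equations with data at the final time:
\[
\dot{Y}=H_{\xi x}Y+H_{\xi\xi}P,\qquad\dot{P}=-H_{xx}Y-H_{x\xi}P,\qquad Y_{t}=I,\quad P_{t}=iMI.
\]
Then $|Y_{s}|+|P_{s}|\lesssim M$, and the quantities $Y^{T}P-P^{T}Y=0$ and $Y^{*}P-P^{*}Y=2iMI$ are conserved. The second identity gives $M|v|^{2}\leq|Y_{s}v||P_{s}v|$ for $v\in\mathbb{C}^{n}$, so $|Y_{s}^{-1}|\lesssim1$. Hence $Z_{s}:=P_{s}Y_{s}^{-1}$ is symmetric, with $|Z_{s}|\lesssim M$ and $\Imag Z_{s}=M(Y_{s}Y_{s}^{*})^{-1}\gtrsim M^{-1}$. It satisfies
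\[
\dot{Z}_{s}=-H_{xx}-H_{x\xi}Z_{s}-Z_{s}H_{\xi x}-Z_{s}H_{\xi\xi}Z_{s}.
\]
Define $c_{s}$ by $c_{0}=1$ and $\dot{c}_{s}=-(\frac12\tr(H_{\xi\xi}Z_{s})+iH^{0})c_{s}$. By Liouville's formula,
\begin{equation}\label{eq:amplitude}
c_{s}^{2}=\frac{\det Y_{0}}{\det Y_{s}}\exp\int_{0}^{s}(\tr H_{x\xi}-2iH^{0}).
\end{equation}
In particular $|c_{s}|\lesssim M^{C}$. Set $Z:=Z_{0}$ and $b_{M}:=M^{-(n-1)/2}c_{t}$. Then (1) follows from these formulas and the regularity of $d\chi_{s}$.

Since $d\chi_{t}$ is symplectic, $Y_{0}=(\sD-iM\sB)^{T}$. Expand its determinant in an orthonormal basis that contains $\w$. By \eqref{eq:B},
\[
\det Y_{0}=\pm(-iM)^{n-1}|\xi_{t}|J+O(M^{n-2}).
\]
So \eqref{eq:amplitude} gives $b_{M}^{2}=\beta+O(M^{-1})$, where $\beta$ is independent of $M$ and $|\beta|\eqsim J$. On the interval of those $M$ for which $M|\beta|$ is large, continuity in $M$ forces $b_{M}$ to stay within $O(M^{-1}|\beta|^{-1/2})$ of a single square root $b_{\infty}$ of $\beta$. If $\beta=0$ we put $b_{\infty}=0$. For the other $M$, both $b_{M}$ and $b_{\infty}$ are $O(M^{-1/2})$. This proves (2).

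By the equations for $Z_{s}$ and $c_{s}$, the profile $G^{\circ}_{s}:=c_{s}g(\sigma)e^{i\sigma Z_{s}X\cdot X/2}$ solves $i\partial_{s}G_{s}^{\circ}=R^{\circ}(X,D)G_{s}^{\circ}$, where
\[
R^{\circ}:=\frac{\sigma}{2}X\cdot H_{xx}X+X\cdot H_{x\xi}\Xi+\frac{1}{2\sigma}\Xi\cdot H_{\xi\xi}\Xi+H^{0}.
\]
Take $\mu=\la^{1/2}$ in \eqref{eq:profile}. By \eqref{eq:smoothing} and \eqref{eq:holder}, the $(X,\Xi)$ derivatives of $R+R^{0}-R^{\circ}$ of order at most two are $O(\Lambda\la^{-\veps/2})$ at the origin. Those of higher order obey the same bound everywhere. This remains true after differentiation in $\sigma$. Hence every derivative of this symbol is $O(\Lambda\la^{-\veps/2}(1+|X|+|\Xi|)^{3})$, and for $m$ as in \eqref{eq:packetL1} we get
\[
\|(R+R^{0}-R^{\circ})(X,D)G_{s}^{\circ}\|_{(m)}\lesssim\Lambda M^{C}\la^{-\veps/2}.
\]
Let $G_{s}$ be the solution of \eqref{eq:profile} with $G_{0}=G_{0}^{\circ}$. By Duhamel's formula and Lemma \ref{lem:packet} with $\kappa=1$, the same bound holds for $\|G_{t}-G_{t}^{\circ}\|_{(m)}$. Since $Z_{t}=iMI$, this proves (3).
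\end{proof}

\subsection{Cancellation along the wave front}

For $\zeta\in\Rn$ and $|\xi|\eqsim1$, write $\zeta':=\zeta-(\zeta\cdot\hat{\xi})\hat{\xi}$. Let $h\leq\theta\lesssim1$. We say that $F(\zeta,\xi)$ is \emph{of type $\theta$} if
\[
F(\zeta,\xi)=\tilde{F}\Big(\frac{\zeta\cdot\hat{\xi}}{\la},\frac{\zeta'}{\la\theta},\xi\Big),
\]
where all derivatives of $\tilde{F}$ are $O(1)$ and its first two arguments are $O(1)$ on its support. In that case the kernel of $F(D,\xi)$ has $L^{1}$ norm $O(1)$. Moreover, $\theta\partial_{\xi}F$ and $(\la\theta)^{-1}\zeta'F$ are again of type $\theta$. For a function $b$ on $S^{n-1}$, set
\[
\mathcal{W}[b,F]:=\int_{S^{n-1}}b(\w)F(D,\xi_{t})\delta_{x_{t}}\ud\w.
\]

\begin{lemma}\label{lem:cancel}
Let $F$ be of type $\theta$, with $\tilde{F}(\cdot,0,\cdot)=0$. Let $b$ be supported where $J\geq M^{-1/2}$, with $|b|\lesssim1$ and $\|b\|_{C^{\veps}}\lesssim\Lambda M^{C}$. Then
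\[
\|\mathcal{W}[b,F]\|_{1}\lesssim\frac{M^{1/2}}{\la\theta^{2}}+\Lambda M^{C}\la^{-\veps/4}.
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $F=(\la\theta)^{-1}\sum_{l=1}^{n}\zeta'_{l}F_{l}$ with each $F_{l}$ of type $\theta$. Let $e_{l}'$ be the projection of the $l$-th basis vector onto $\xi_{t}^{\perp}$, and set
\[
v_{l}:=b\,(\sB+\hat{\xi}_{t}\w^{T})^{-1}e_{l}'.
\]
By \eqref{eq:B}, $v_{l}$ is a complex tangent vector field on $S^{n-1}$, and $\zeta'\cdot\sB v_{l}=b\zeta_{l}'$. It satisfies $|v_{l}|\lesssim M^{1/2}$ and $\|v_{l}\|_{C^{\veps}}\lesssim\Lambda M^{C}$. The Fourier transform of $\mathcal{W}[b,F]$ is
\begin{equation}\label{eq:FT}
\frac{1}{\la\theta}\sum_{l=1}^{n}\int_{S^{n-1}}(\zeta'\cdot\sB v_{l})F_{l}(\zeta,\xi_{t})e^{-i\zeta\cdot x_{t}}\ud\w.
\end{equation}
Mollifying on the scale $\la^{-1/4}$ gives smooth tangent fields $\tilde{v}_{l}$ with
\[
|v_{l}-\tilde{v}_{l}|\lesssim\Lambda M^{C}\la^{-\veps/4},\qquad|\tilde{v}_{l}|\lesssim M^{1/2},\qquad|\operatorname{div}\tilde{v}_{l}|\lesssim M^{1/2}\la^{1/4}.
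\]
Replacing $v_{l}$ by $\tilde{v}_{l}$ in \eqref{eq:FT} changes $\mathcal{W}[b,F]$ by $O(\Lambda M^{C}\la^{-\veps/4})$ in $L^{1}$. Since $\sB^{T}\xi_{t}=0$,
\[
(\zeta'\cdot\sB\tilde{v}_{l})e^{-i\zeta\cdot x_{t}}=i\tilde{v}_{l}\cdot\nabla_{\w}e^{-i\zeta\cdot x_{t}}.
\]
Integrate by parts once. As $|\nabla_{\w}\xi_{t}|\lesssim1$, what remains has $L^{1}$ norm at most a multiple of $(\la\theta)^{-1}M^{1/2}(\theta^{-1}+\la^{1/4})$. This suffices, because $\la\theta\geq\la^{1/2}$.
\end{proof}

\subsection{Factorization at a single frequency}

Fix a finite smooth partition of unity $(\pi_{l})_{l}$ on $S^{n-1}$, subordinate to small caps. Choose $s_{l}\in C^{\infty}(\Rn\setminus\{0\})$, homogeneous of degree zero, such that $s_{l}(\w)=1$ and $s_{l}(-\w)=0$ for $\w$ in the support of $\pi_{l}$. Set
\[
F_{*}(\zeta,\xi):=\psi\Big(\frac{|\zeta|}{\la|\xi|}\Big)\sum_{l}\pi_{l}(\hat{\xi})s_{l}(\zeta)
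\]
and, for $1\leq M\leq\infty$,
\[
\beta_{M}(y,\w):=(2\pi)^{\frac{n+1}{2}}|\xi_{t}|^{-1}p(y,\w)b_{M}(\w).
\]
Then $\beta_{\infty}$ is bounded and independent of $k$. It is measurable in $(y,\w)$, as a pointwise limit of continuous functions.

\begin{proposition}\label{prop:factor}
There is a $c=c(n,\veps)>0$ such that, under \eqref{eq:large} and for all $y$,
\[
\|e^{-itA}\I_{y}[q_{y}]-\mathcal{W}[\beta_{\infty},F_{*}]\|_{1}\lesssim\la^{-c}.
\]
\end{proposition}

\begin{proof}
Let $M$ be a positive power of $\la$, so small that each factor $M^{C}$ below is at most $\la^{\veps/16}$. Then $\Lambda M^{C}\la^{-\veps/4}\leq\la^{-\veps/16}$. We write $u\approx v$ if $\|u-v\|_{1}\lesssim\la^{-c}$ for some $c=c(n,\veps)>0$.

\subsubsection{Decomposition into Gaussians}

By Proposition \ref{prop:point} (3) and the first step of its proof, $e^{-itA}\I_{y}[q_{y}]\approx e^{-itA_{0}}\I_{y}[q_{y}\ph]$.

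A Schwartz function that vanishes at $X=0$ can be written as $X\cdot W$, with a vector $W$ of Schwartz functions that depends linearly and continuously on it. Thus
\[
\ph(X)-e^{i|\eta|Z(\hat{\eta})X\cdot X/2}=X\cdot W(\eta,X).
\]
We measure functions of $(\eta,X)$ by the supremum over $\w$ of the norm $\|\cdot\|_{(m)}$ of the associated profile in \eqref{eq:polar}, with $m$ as in \eqref{eq:packetL1}. Let $\tilde{W}$ be a mollification of $W$ in $\hat{\eta}$, on the scale $\la^{-1/4}$. By Lemma \ref{lem:beam} (1),
\[
q_{y}X\cdot(W-\tilde{W})=O(\Lambda M^{C}\la^{-\veps/4}),\qquad\operatorname{div}_{\eta}(q_{y}\tilde{W})=O(M^{C}\la^{1/4}).
\]
Integration by parts in $\eta$ gives $\I_{y}[q_{y}X\cdot\tilde{W}]=ih\I_{y}[\operatorname{div}_{\eta}(q_{y}\tilde{W})]$. So \eqref{eq:polar} and \eqref{eq:packetL1} allow us to replace $\ph$ by the Gaussian. Lemma \ref{lem:beam} (3) then yields
\begin{equation}\label{eq:beams}
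e^{-itA}\I_{y}[q_{y}]\approx\int_{S^{n-1}}p(y,\w)b_{M}(\w)\Phi_{(x_{t},\xi_{t})}\big[M^{\frac{n-1}{2}}g(\sigma)e^{-\sigma M|X|^{2}/2}\big]\ud\w.
\end{equation}

\subsubsection{The packets at time $t$}

Write $X=X'+X_{n}\hat{\xi}_{t}$ with $X'\perp\xi_{t}$. For $\sigma\geq\frac14$, the function $e^{-\sigma MX_{n}^{2}/2}-1$ and its $\sigma$ derivatives are $O(MX_{n}^{2})$. Integrating by parts in $\sigma$, we see that replacing $|X|$ by $|X'|$ changes the packet in \eqref{eq:beams} by
\[
O\big(\la^{\frac{n+1}{2}}M^{\frac{n+1}{2}}e^{-M|X'|^{2}/8}X_{n}^{2}\lb X_{n}/h\rb^{-4}\big),\qquad X=(x-x_{t})/h.
\]
This has $L^{1}$ norm $O(M/\la)$. A Gaussian integral in $X'$ shows that the new packet equals $(2\pi)^{\frac{n+1}{2}}|\xi_{t}|^{-1}F_{M}(D,\xi_{t})\delta_{x_{t}}$, where
\[
F_{M}(\zeta,\xi):=\psi(\sigma)\exp\Big(-\frac{|\zeta'|^{2}}{2\sigma\la M}\Big),\qquad\sigma=\frac{\zeta\cdot\hat{\xi}}{\la|\xi|}.
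\]
Therefore $e^{-itA}\I_{y}[q_{y}]\approx\mathcal{W}[\beta_{M},F_{M}]$.

The kernels of $F_{M}(D,\xi)$ and $F_{*}(D,\xi)$ have $L^{1}$ norm $O(1)$. In particular, $\mathcal{W}[\beta_{M},F_{*}]\approx\mathcal{W}[\beta_{\infty},F_{*}]$ by Lemma \ref{lem:beam} (2). It remains to show that
\[
\mathcal{W}[\beta_{M},F_{M}-F_{*}]\approx0.
\]

\subsubsection{Degenerate and nondegenerate directions}

Using a smooth cutoff in $M^{1/2}J$, write $\beta_{M}=\beta'+\beta''$, where $J\leq2M^{-1/2}$ on the support of $\beta'$ and $J\geq M^{-1/2}$ on the support of $\beta''$. By Lemma \ref{lem:beam} (2), $|\beta'|\lesssim M^{-1/4}$. Hence $\mathcal{W}[\beta',F_{M}-F_{*}]\approx0$.

The function $\beta''$ satisfies the assumptions of Lemma \ref{lem:cancel}. Let $\theta_{\nu}:=2^{\nu}(M/\la)^{1/2}$, and split $F_{M}-F_{*}$ using the cutoffs
\[
\ph\Big(\frac{\zeta'}{\la\theta_{0}}\Big)\qquad\text{and}\qquad\ph\Big(\frac{\zeta'}{\la\theta_{\nu}}\Big)-\ph\Big(\frac{\zeta'}{\la\theta_{\nu-1}}\Big),\quad\nu\geq1.
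\]
Stop when $\theta_{\nu}$ exceeds a large constant. The support of $F_{*}$ is then covered, and the remaining Gaussian tail of $F_{M}$ has a kernel of $L^{1}$ norm $O(\la^{-N})$.

The $\nu$-th piece is of type $\theta_{\nu}$, uniformly in $\nu$. It vanishes at $\zeta'=0$, since there $F_{M}=F_{*}$ by the choice of the $s_{l}$. There are $O(k)$ pieces, so Lemma \ref{lem:cancel} gives
\[
\|\mathcal{W}[\beta'',F_{M}-F_{*}]\|_{1}\lesssim\sum_{\nu\geq0}4^{-\nu}M^{-1/2}+k\la^{-\veps/16}.
\]
The right-hand side is $O(\la^{-c})$, as required.
\end{proof}

\subsection{Proof of the main result}\label{subsec:conclusion}

We use the classical fact that each $s_{l}(D)$ is of weak type $(1,1)$ \cite{Stein}. It implies that, if $u\in L^{2}$ and $u=w_{0}+\sum_{l}s_{l}(D)w_{l}$ as distributions, with $w_{0},w_{l}\in L^{1}$, then
\begin{equation}\label{eq:weak}
\|u\|_{L^{1,\infty}}\lesssim\|w_{0}\|_{1}+\sum_{l}\|w_{l}\|_{1}.
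\end{equation}
To see this, apply $\ph(D/R)$ to the identity and let $R\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k_{1}$ be the least integer $k\geq k_{0}$ satisfying \eqref{eq:large}. Then $k_{1}\lesssim\log\Lambda$. Let $\Psi(\tau):=1-\sum_{k\geq0}\psi(2^{-k}\tau)$, and define
\[
\mathcal{A}_{l}f:=\int_{\Rn}\int_{S^{n-1}}\beta_{\infty}(y,\w)\pi_{l}(\hat{\xi}_{t})\Big(1-\Psi\Big(\frac{|D|}{2^{k_{1}}|\xi_{t}|}\Big)\Big)\delta_{x_{t}}\,f(y)\ud\w\ud y.
\]
This is a measure of total variation $O(\|f\|_{1})$. It is absolutely continuous, because $(y,\w)\mapsto(x_{t},\hat{\xi}_{t})$ is a $C^{1}$ diffeomorphism of $\Rn\times S^{n-1}$.

Integrate the bound in Proposition \ref{prop:factor} against $f(y)$, and sum over $k\geq k_{1}$. The Fourier transforms of the main terms converge boundedly, and the errors converge in $L^{1}$. We obtain
\begin{equation}\label{eq:final}
\sum_{k\geq k_{1}}T_{k}f=\sum_{l}s_{l}(D)\mathcal{A}_{l}f+\mathcal{E}f,\qquad\|\mathcal{E}f\|_{1}\lesssim\|f\|_{1}.
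\end{equation}
The left-hand side converges in $L^{2}$, by \eqref{eq:Tk}. So \eqref{eq:weak} bounds its $L^{1,\infty}$ quasi-norm by $O(\|f\|_{1})$.

The integers $k_{0}\leq k<k_{1}$ can be split into $O(\log\log\Lambda)$ sets as in Proposition \ref{prop:band}. By \eqref{eq:manybands},
\[
\Big\|\sum_{k_{0}\leq k<k_{1}}T_{k}f\Big\|_{L^{1,\infty}}\lesssim(\log\log\Lambda)\|f\|_{1}.
\]
Apply these bounds at the times $t$ and $-t$. Then Proposition \ref{prop:reduction} proves (1). Statement (2) follows from \eqref{eq:final} in the same way, since the finitely many $T_{k}$ with $k<k_{1}$ are bounded on $L^{1}$ by \eqref{eq:Tk}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inhom}]
Replace the Duhamel integral in $u(t)$ by a Riemann sum, and apply Theorem \ref{thm:main} (2) to each term. The $s_{l}$ do not depend on time, so we may add the $L^{1}$ functions first and then apply \eqref{eq:weak} once. This gives the required bound with Riemann sums on both sides. The sums on the left converge in $L^{2}$, hence in measure, and the bound passes to the limit.
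\end{proof}

\end{document}
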